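\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Td}{\mathbb T^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\bA}{\mathbb A_{\mathrm{hom}}}
\newcommand{\cMA}{\mathcal{MA}}
\newcommand{\bMA}{\mathbb{MA}_{\mathrm{hom}}}
\newcommand{\cW}{\mathcal W}
\newcommand{\bW}{\mathbb W}
\newcommand{\fh}{f_{\mathrm{hom}}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\sB}{\mathsf B}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\newcommand{\bS}{\overline{\mathsf S}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Eff}{Eff}
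\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Quantitative homogenisation of dynamical optimal transport]
{Quantitative homogenisation of dynamical optimal transport on periodic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove convergence rates in the homogenisation theorem of Gladbach, Kopfer, Maas and Portinale for dynamical optimal transport on $\Z^d$-periodic graphs. Under the hypotheses of that theorem, curves of bounded action can be transferred between the graph of mesh size $\eps$ and the torus, in either direction, with an error of order $(\eps\log\frac1\eps)^{1/(d+3)}$ in the action and in the Kantorovich--Rubinstein norm. No exponent larger than $1/(d+1)$ is possible.

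For costs that grow like a $p$-Wasserstein action, $1\le p<\infty$, we obtain the optimal rate $\sqrt\eps$ in every dimension, with arbitrary prescribed boundary data. In particular, discrete transport distances differ from the homogenised Wasserstein distance $\bW$ by at most $C(\eps+\sqrt{\eps\bW})$. For $d\ge2$ this bound is sharp at all scales.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Benamou--Brenier formula \cite{BB} expresses a Wasserstein distance as the least action of a solution to the continuity equation. Its counterpart on graphs \cite{Maas,Mielke,CHLZ} turns reversible Markov chains into gradient flows, and it is a natural starting point for numerical schemes. On cubic grids the discrete distances converge to the Euclidean Wasserstein distance \cite{GiM}. On less symmetric meshes the mass can exploit the microstructure, and the limit is different \cite{GKM}.

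For $\Z^d$-periodic graphs and general convex costs, the limit was identified by Gladbach, Kopfer, Maas and Portinale \cite{GKMP}: the discrete actions $\Gamma$-converge to a continuous action whose density is given by a cell problem. That theorem does not say how fast the limit is reached. Its proof uses diagonal arguments, as well as Lipschitz constants of the cost near the boundary of its domain, on which the hypotheses give no control.

In this paper we show that the same hypotheses imply an algebraic rate, and we determine the optimal rate for the class of costs of Wasserstein type.

\subsection*{Main results}

We first describe the results informally. The precise statements are in Section~\ref{sec:results}.

\subsubsection*{The discrete and the homogenised action}
A periodic graph is shrunk by a factor $\eps$ and wrapped around the torus $\Td$. A local convex cost $F$ of the masses and fluxes defines an action $\cA_\eps$ on curves of discrete measures. The cost may take the value $+\infty$, and no upper bound is imposed on it. The homogenised action is, formally,
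\[
 \bA(\mu)=\inf\Big\{\int_0^T\!\!\int_{\Td}\fh(\rho,j)\ :\ \mu=\rho\dd\xi\dd t,\quad \partial_t\rho+\nabla\cdot j=0\Big\},
\]
where $\fh(\rho,j)$ is the least cost of a periodic divergence-free configuration with mass $\rho$ and effective flux $j$.

\subsubsection*{Rate of convergence of the action}
Our first result (Theorem~\ref{thm:main}) contains the $\Gamma$-convergence theorem of \cite{GKMP} and has the same hypotheses. Put $r_\eps=(\eps\log\frac1\eps)^{1/(d+3)}$.
\begin{center}\emph{Every discrete curve of bounded mass and action lies within $Cr_\eps$ of a curve on the torus\\ whose action is larger by at most $Cr_\eps$, and vice versa.}\end{center}
The dependence on the dimension cannot be avoided: for some admissible costs no exponent larger than $1/(d+1)$ is possible. We do not determine the best exponent between $1/(d+3)$ and $1/(d+1)$.

\subsubsection*{Boundary value problems}
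Suppose that $F$ grows like $|J|^p/m^{p-1}$ for some $1\le p<\infty$. Then the rate improves to $\sqrt\eps$, and the endpoints of the curves can be prescribed (Theorem~\ref{thm:bdry}). If $F$ also scales like this model cost, the minimal actions define a distance $\cW_\eps$ on the graph and a Wasserstein distance $\bW$ on the torus. We obtain (Corollary~\ref{cor:W})
\[
 |\cW_\eps-\bW|\le C\big(\eps+\sqrt{\eps\,\bW}\big),
\]
uniformly over all probability measures, including Dirac masses. This covers the metrics of \cite{Maas,Mielke} on every periodic graph. Proposition~\ref{prop:sharp} shows that the rate $\sqrt\eps$ is optimal in these classes.

\subsubsection*{Related works}
The convergence of boundary value problems is proved in \cite{GKMP} under superlinear growth. Portinale and Quattrocchi \cite{PQ} treat costs with a linear upper bound and costs that do not depend on the mass. Stationary random graphs are studied in \cite{GK} for quadratic costs and in \cite{GMP} for static flow problems. These results are qualitative. Our method relies on periodicity and does not cover the random setting.

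Error bounds are known in special situations in which no cell problem appears. On the cubic grid, \cite{GiM} contains an estimate of order $\sqrt\eps$ for measures smoothed by the heat flow, with a constant depending on the smoothing time. Point clouds with diverging degree are treated in \cite{GT}. Natale and Todeschi \cite{NT} obtain a first-order estimate for a finite-volume scheme when the solution is smooth and positive. For rough data, Ishida and Lavenant \cite{IL} design a scheme with rate $\sqrt\eps$ by applying the estimate of Crandall and Lions \cite{CL} to the dual problem. Slep\v cev and Warren \cite{SW} obtain errors of order $\sqrt\eps$ for isotropic nonlocal transport distances on $\R^d$. To our knowledge, no rate was known in the general setting of \cite{GKMP}.

Some of our tools come from these papers. Correctors built from paths, and convex combinations with an interior point of the domain, are used in \cite{GKMP}. Convolution with an exponential kernel, which controls the relative oscillation of a density, is used in \cite{SW}.

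\subsection*{Organisation of the paper}
Sections \ref{sec:discrete} and \ref{sec:hom} set up the discrete and the homogenised problem, and Section~\ref{sec:results} states the results. Section~\ref{sec:reg} provides two regularisation procedures. The two halves of Theorem~\ref{thm:main} are proved in Sections \ref{sec:lower} and \ref{sec:upper}, and the results with boundary conditions in Section~\ref{sec:bdry}. Section~\ref{sec:examples} contains the examples that limit the rates.

\subsection{Sketch of the proof of Theorem \ref{thm:main}}
We regard a discrete configuration as a vector-valued function on $\Td$, with one component for each class of vertices and of edges. Mollification at scale $h$ does not increase the action. A mollified discrete solution is close to a field of competitors for the cell problem. Conversely, a mollified field of optimal competitors is close to a discrete solution. In both directions an explicit linear corrector removes the discrepancy, and its size is $\eps$ times a derivative of the mollified field.

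We never estimate the effect of the corrector through a modulus of continuity of $F$. We absorb it by convexity, mixing the curve with a small multiple of a second solution. In general this second solution is constant, and the corrector has to be small in $L^\infty$; this is where the dimension enters. Under $p$-growth we use a copy of the curve itself, with its mass spread evenly over each cell. An integral bound then suffices, and the total error is $h+\eps/h$.

Mollification in time shortens the time interval. For a general cost we cannot compensate by stopping or slowing down the curve, since both may have infinite cost. We continue the curve instead by the entropy solution of a scalar conservation law, and we average over the time at which this continuation starts.

\section{Discrete dynamical optimal transport on periodic graphs}\label{sec:discrete}

The setting is that of \cite{GKMP}, written in coordinates adapted to the cells.

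\subsection{Periodic setting}

\begin{assumption}\label{ass:graph}
The graph is undirected, connected and locally finite. Its vertex set is $\cX=\Z^d\times V$ with $V$ finite, and its edge set is invariant under translations by $\Z^d$.
\end{assumption}

From each class of edges modulo translation we select one edge $e$, oriented from $(0,v_e^-)$ to $(k_e,v_e^+)$. Let $E$ be the resulting finite set, and put $Y:=\R^V\times\R^E$. A distribution of masses and fluxes on the graph is a function $\Z^d\to Y$. Its value $(m,J)$ at $z$ lists the masses at the vertices $(z,v)$ and the fluxes through the edges $e+z$. Periodic distributions are thus points of $Y$, and their divergence is
\[
 DJ:=\sum_{e\in E}J_e\big(\one_{v_e^-}-\one_{v_e^+}\big)\in\R^V .
\]
We write $|\cdot|$ for the $\ell^1$-norm on $Y$ and its factors.

The cost depends on a finite set of cells $\Lambda\subset\Z^d$ containing $0$. For $(m,J)\in Y^\Lambda$, let $\|m\|$ and $\|J\|$ be the $\ell^1$-norms, and let $\min m$ be the smallest mass entry. We identify $Y$ with the constant families in $Y^\Lambda$.

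\begin{assumption}[Admissible cost]\label{ass:F}
The function $F:Y^\Lambda\to\R\cup\{+\infty\}$ equals $+\infty$ when $\min m<0$, and it has the following properties.
\begin{enumerate}[(a)]
\item $F$ is convex and lower semicontinuous.
\item $F(m,J)\ge c|J(0)|-C(1+\|m\|)$ for some $c>0$ and $C<\infty$.
\item The interior of the domain of $F$ contains a point $y^\circ=(m^\circ,J^\circ)\in Y$ with $DJ^\circ=0$.
\end{enumerate}
\end{assumption}

Every cost satisfying \cite[Assumption 2.3]{GKMP} is of this form for large enough $\Lambda$. If the interior is understood there relative to nonnegative masses, one adds a small constant to $m^\circ$.

\subsection{Rescaled setting}
Let $\eps\le\frac12$ with $1/\eps\in\N$, and let $\Z^d_\eps:=(\Z/\eps^{-1}\Z)^d$. The rescaled graph has vertex set $\cX_\eps=\Z^d_\eps\times V$ and edges $e+z$, where $e\in E$ and $z\in\Z^d_\eps$. The cubes $Q^z_\eps:=\eps z+[0,\eps)^d$ partition $\Td$.

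A \emph{field} is a function $u=(m,J)$ on $\Td$, possibly depending on time, with values in $Y$ and with $m\ge0$. It is \emph{discrete} if it is constant on each cube. Its value on $Q_\eps^z$ then encodes the mass $\eps^dm_v$ at the vertex $(z,v)$ and the flux $\eps^{d-1}J_e$ through the edge $e+z$. With the shifts $\sigma_k\varphi:=\varphi(\cdot-\eps k)$, we set
\[
 [u]_\eps(\xi):=\big(u(\xi+\eps k)\big)_{k\in\Lambda},\qquad
 D_\eps J:=\sum_{e\in E}\big(J_e\one_{v_e^-}-\sigma_{k_e}J_e\,\one_{v_e^+}\big).
\]
For discrete fields, the continuity equation on the graph reads
\begin{equation}\label{eq:CEeps}
 \eps\,\partial_tm+D_\eps J=0 .
\end{equation}
We also consider locally integrable distributional solutions of \eqref{eq:CEeps} that are not discrete. The \emph{mass} $M=\int_{\Td}|m|$ of a solution does not depend on time.

\begin{definition}[Discrete action]
On the time interval $(0,T)$, the action of a field $u$ is $\int_0^T\!\int_{\Td}F([u]_\eps)\dd\xi\dd t$. For a continuous curve $m$ of discrete mass distributions, $\cA_\eps(m)$ is the infimum of this action over all discrete solutions $u=(m,J)$ of \eqref{eq:CEeps}. The embedded measure $\iota_\eps m$ has density $|m|$.
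\end{definition}

These are the action and the embedding of \cite{GKMP}. Averaging over the cubes commutes with the shifts $\sigma_k$, so Jensen's inequality gives the following fact.

\begin{lemma}\label{lem:avg}
The cube averages of a solution of \eqref{eq:CEeps} form a discrete solution, whose action is not larger.
\end{lemma}

\section{The homogenised transport problem}\label{sec:hom}

\subsection{The cell problem}
For $y=(m,J)\in Y$, let $\Eff J:=\sum_eJ_ek_e$ and $\pi y:=(\sum_vm_v,\Eff J)$. For $q=(\rho,j)\in\R\times\R^d$, define
\[
 \Rep(q):=\{y\in Y: m\ge0,\ DJ=0,\ \pi y=q\},\qquad \fh(q):=\inf_{y\in\Rep(q)}F(y).
\]
It is shown in \cite[Section 4]{GKMP} that $\fh$ is convex and lower semicontinuous, that $q^\circ:=\pi y^\circ$ lies in the interior of its domain, and that the infimum is attained when it is finite. We fix a Borel selection $y_{\rm opt}(q)$ of minimisers \cite[Theorem 14.37]{RW}.

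Let $\gamma$ be a path from $(0,v)$ to $(k,v')$, and let $\varphi$ be a function on $\Td$. We define a flux $\sK_\gamma\varphi$ by adding $\pm\sigma_z\varphi$ to the component $e$ whenever $\gamma$ traverses $e+z$, with the sign given by the orientation. Telescoping yields
\begin{equation}\label{eq:path}
 D_\eps\sK_\gamma\varphi=\varphi\,\one_v-\sigma_k\varphi\,\one_{v'} .
\end{equation}
The constant flux $J^\gamma:=\sK_\gamma1$ satisfies $DJ^\gamma=\one_v-\one_{v'}$ and $\Eff J^\gamma=k$.

Let $\be_1,\dots,\be_d$ be the coordinate vectors. We fix $v_0\in V$, paths $\gamma_v$ from $(0,v)$ to $(0,v_0)$, and paths $\hat\gamma_i$ from $(0,v_0)$ to $(\be_i,v_0)$. The linear map
\[
 \sL(\rho,j):=\Big(\frac{\rho}{\#V}\sum_v\one_v,\ \sum_ij_iJ^{\hat\gamma_i}\Big)
\]
satisfies $\sL q\in\Rep(q)$ whenever $\rho\ge0$.

\subsection{The homogenised action}
Consider finite measures $\mu\ge0$ and $\nu$ on $(0,T)\times\Td$ that solve
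\begin{equation}\label{eq:CE}
 \partial_t\mu+\nabla\cdot\nu=0 .
\end{equation}
We identify absolutely continuous measures with their densities. Write $(\mu,\nu)=q\dd\xi\dd t+q^\perp\varkappa$ with $\varkappa\ge0$ singular, and let $\fh^\infty$ be the recession function of $\fh$. The action of $(\mu,\nu)$ is the total mass of the measure
\[
 \mathfrak f:=\fh(q)\dd\xi\dd t+\fh^\infty(q^\perp)\,\varkappa ,
\]
and $\bA(\mu)$ is the infimum of this action over $\nu$.

We use the following facts from \cite[Section 3]{GKMP}. The functional $\bA$ is lower semicontinuous under weak convergence. Every solution of \eqref{eq:CE} has the form $\mu=\mu_t\dd t$, with constant \emph{mass} $M=\mu_t(\Td)$. If the action is finite, the curve $t\mapsto\mu_t$ has bounded variation in the dual of $C^1(\Td)$. It therefore has one-sided limits at $0$ and $T$, its \emph{boundary values}. Extending it by these values, with zero flux, gives a solution on $\R\times\Td$.

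Curves are compared in the Kantorovich--Rubinstein norm
\[
 \|\mu\|_\KR:=\sup\Big\{\int\psi\dd\mu\ :\ \psi\in C([0,T]\times\Td),\ |\psi|\le1,\ \Lip\psi\le1\Big\},
\]
which metrises the weak convergence of nonnegative measures.

\begin{remark}\label{rem:KR}
Testing against $\psi$ shows that each of the following operations changes a curve of constant mass $M$ by at most $CM(1+T)s$ in this norm:
\begin{itemize}
\item modifying it, with the same mass, on a set of times of measure $s$;
\item moving its mass at each time by a mean distance of at most $s$;
\item an affine change of time, of slope at least $1$, that moves the points of $[0,T]$ by at most $s$.
\end{itemize}
\end{remark}

\section{Main results}\label{sec:results}

Assumptions \ref{ass:graph} and \ref{ass:F} are in force from now on.

\subsection{Rate of convergence of the action}

\begin{theorem}[Quantitative $\Gamma$-convergence]\label{thm:main}
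Let $T,R\in(0,\infty)$ and $r_\eps:=(\eps\log\frac1\eps)^{1/(d+3)}$. There is a constant $C$, depending only on the graph, $F$, $T$ and $R$, such that the following holds for every $\eps$.
\begin{enumerate}[(i)]
\item \textup{(Lower bound)} For every discrete curve $m$ with mass at most $R$ and $\cA_\eps(m)\le R$, there is a curve $\mu$ such that
\[
 \|\iota_\eps m-\mu\|_\KR\le Cr_\eps\quad\text{and}\quad\bA(\mu)\le\cA_\eps(m)+Cr_\eps .
\]
\item \textup{(Upper bound)} For every curve $\mu$ with mass at most $R$ and $\bA(\mu)\le R$, there is a discrete curve $m$ such that
\[
 \|\iota_\eps m-\mu\|_\KR\le Cr_\eps\quad\text{and}\quad\cA_\eps(m)\le\bA(\mu)+Cr_\eps .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} implies the $\Gamma$-convergence in \cite[Theorem 5.1]{GKMP}. Part (ii) provides recovery sequences. For the liminf inequality, suppose that $\iota_\eps m^\eps\to\mu$ vaguely with bounded actions. Since the masses are constant in time, they are bounded and the convergence is weak. The curves given by (i) then converge to $\mu$ as well, and the lower semicontinuity of $\bA$ applies.
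\end{remark}

\subsection{Results with boundary conditions}
For $1\le p<\infty$ and $a,b\ge0$, put $\Phi(a,b):=b^p/a^{p-1}$. Here $\Phi(0,0)=0$, and $\Phi(0,b)=\infty$ if $b>0$ and $p>1$. The function $\Phi$ is convex, lower semicontinuous and positively $1$-homogeneous. It is nonincreasing in $a$ and nondecreasing in $b$.

\begin{assumption}[$p$-growth]\label{ass:p}
There are $c>0$ and $C<\infty$ such that, for all $m\ge0$ and all $J$,
\[
 c\,\Phi\big(\|m\|,|J(0)|\big)-C(1+\|m\|)\le F(m,J)\le C\big(1+\|m\|+\Phi(\min m,\|J\|)\big).
\]
\end{assumption}

For $p=1$ this is the class of costs with linear growth studied in \cite{PQ}.

We call a discrete mass distribution $m$ and a measure $\mu$ on $\Td$ \emph{compatible} if $\iota_\eps m(Q^z_\eps)=\mu(Q^z_\eps)$ for all $z$. The infima of $\cA_\eps$ and $\bA$ over curves on $(0,T)$ with given boundary values are denoted by $\cMA_\eps^T$ and $\bMA^T$.

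\begin{theorem}[Optimal rate under $p$-growth]\label{thm:bdry}
Under Assumption~\ref{ass:p} there is a constant $C$, depending only on the graph and $F$, with the following property. Let $T\ge C\eps$, and let $m^0,m^1$ be discrete distributions of mass $M$ that are compatible with $\mu^0,\mu^1$ respectively.
\begin{enumerate}[(i)]
\item For every discrete curve $m$ from $m^0$ to $m^1$ with $A:=\cA_\eps(m)<\infty$, there is a curve $\mu$ from $\mu^0$ to $\mu^1$ such that
\[
 \bA(\mu)\le A+C\sqrt{\eps/T}\,\big(|A|+T(1+M)\big).
\]
\item For every curve $\mu$ from $\mu^0$ to $\mu^1$ with $A:=\bA(\mu)<\infty$, there is a discrete curve $m$ from $m^0$ to $m^1$ such that
\[
 \cA_\eps(m)\le A+C\sqrt{\eps/T}\,\big(|A|+T(1+M)\big).
\]
\end{enumerate}
In both cases $\|\iota_\eps m-\mu\|_\KR\le CM(1+T)\sqrt{\eps T}$. Moreover, for every $\eps$,
\begin{equation}\label{eq:MA}
 \big|\cMA^1_\eps(m^0,m^1)-\bMA^1(\mu^0,\mu^1)\big|\le C(1+M)\sqrt\eps .
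\end{equation}
\end{theorem}

\subsection{Wasserstein distances}
We call $F$ \emph{$p$-homogeneous} if, for all $m\ge0$, all $J$ and all $\lambda>0$,
\[
 F(\lambda m,\lambda J)=\lambda F(m,J),\qquad F(m,\pm\lambda J)=\lambda^pF(m,J),\qquad F(m,0)=0 .
\]
The basic examples are sums over edges $(x,x')$ of $|J(x,x')|^p/\vartheta(m(x),m(x'))^{p-1}$, where $\vartheta$ is a weighted continuous concave mean. On probability measures we put
\[
 \cW_\eps:=(\cMA_\eps^1)^{1/p},\qquad\bW:=(\bMA^1)^{1/p}.
\]
By \cite[Corollary 5.3]{GKMP} and the Benamou--Brenier formula, $\bW$ is the $p$-Wasserstein distance for the norm $\fh(1,\cdot)^{1/p}$.

\begin{corollary}\label{cor:W}
Let $F$ be $p$-homogeneous. There is $C<\infty$ such that, for every $\eps$ and all probability measures $\mu^0,\mu^1$ compatible with $m^0,m^1$,
\[
 \big|\cW_\eps(m^0,m^1)-\bW(\mu^0,\mu^1)\big|\le C\Big(\eps+\sqrt{\eps\,\bW(\mu^0,\mu^1)}\Big).
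\]
In particular, the Gromov--Hausdorff distance between the two spaces of probability measures is at most $C\sqrt\eps$.
\end{corollary}

\subsection{Optimality}

\begin{proposition}\label{prop:sharp}
Consider the nearest-neighbour graph on $\Z^d$, let $T=1$, and let $\mu=\delta_0\dd t$.
\begin{enumerate}[(i)]
\item There is an admissible cost with $\bA(\mu)=0$ such that, for small $\eps$, every discrete curve of finite action satisfies $\|\iota_\eps m-\mu\|_\KR\ge c\,\eps^{1/(d+1)}$.
\item There is a nonnegative cost of $1$-growth with $\bA(\mu)=0$ such that, for small $\eps$, every discrete curve satisfies $\|\iota_\eps m-\mu\|_\KR+\cA_\eps(m)\ge c\sqrt\eps$.
\item For $d\ge2$ and every $1\le p<\infty$ there is a $p$-homogeneous cost with the following property. If $256\le n\le\frac1{2\eps}$ and $m^0,m^1$ are the unit masses at the vertices $0$ and $n\be_1$, then
\[
 \bW(\delta_0,\delta_{\eps n\be_1})\le\eps n\quad\text{and}\quad\cW_\eps(m^0,m^1)\ge\eps n+\tfrac1{16}\eps\sqrt n .
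\]
\end{enumerate}
\end{proposition}

These statements concern classes of costs. The example in (iii) is not a sum over edges, and individual costs may converge faster.

\section{Regularisation of solutions}\label{sec:reg}

Adding $C(1+\|m\|)$ to $F$ adds $CT(1+M\#\Lambda)$ to both actions of a curve of mass $M$. The masses of two curves differ by at most $1/T$ times their $\KR$-distance. In the proofs of Theorems \ref{thm:main} and \ref{thm:bdry} we may therefore assume that
\begin{equation}\label{eq:norm}
 F(m,J)\ge c|J(0)|,\qquad\text{and, under $p$-growth,}\quad F(m,J)\ge c\,\Phi(\|m\|,|J(0)|).
\end{equation}

\subsection{Mollification}
Let $\eta$ be the probability density on $\R^d$ proportional to $\exp(-\sqrt{1+|\xi|^2})$, and put $\eta_h:=h^{-d}\eta(\cdot/h)$. Then
\begin{equation}\label{eq:kernel}
 |\nabla\eta_h|\le\eta_h/h,\qquad\eta_h(\xi+\xi')\le e^{|\xi'|/h}\eta_h(\xi),\qquad\int|\xi|^p\eta_h\dd\xi\le C_ph^p .
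\end{equation}
For $h\le1$, the periodisation of $\eta_h$ is bounded by $Ch^{-d}$. Let $\theta\in C_c^\infty(-1,1)$ be a probability density, and let $\bar\theta:=\frac12\one_{(-1,1)}$. We denote by $\sS$ and $\bS$ the space-time convolutions with
\[
 \tau^{-1}\theta(t/\tau)\,\eta_h(\xi)\qquad\text{and}\qquad\tau^{-1}\bar\theta(t/\tau)\,\eta_h(\xi).
\]
Both operators preserve the equations \eqref{eq:CEeps}, \eqref{eq:CE} and $DJ=0$, on a time interval shortened by $\tau$ at each end.

For a field $w=(m,J)$ we set
\[
 \omega_m(t,\xi):=\eps\sup_{|\xi'-\xi|\le C_0\eps}|\nabla m|(t,\xi'),\qquad
 \omega_J(t,\xi):=\eps\sup_{|\xi'-\xi|\le C_0\eps}\big(|\nabla J|+|\partial_tm|\big)(t,\xi').
\]
The constant $C_0$ is large and depends only on $\Lambda$, the graph and the chosen paths. For $Z\in Y^\Lambda$, the notation $Z=O(\alpha;\alpha')$ means that the mass entries of $Z$ are bounded by $C\alpha$ and its flux entries by $C\alpha'$.

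\begin{lemma}\label{lem:moll}
Let $u=(m,J)$ be a locally integrable field, and let $(\mu,\nu)$ have finite action.
\begin{enumerate}[(i)]
\item We have $F([\sS u]_\eps)\le\sS F([u]_\eps)$, $F(\sS u)\le\sS F(u)$ and $\fh(\sS(\mu,\nu))\le\sS\mathfrak f$.
\item If $h\ge\eps$, then the field $\sS u$ satisfies
\[
 \omega_m\le C\frac\eps h\,\bS|m|,\qquad\omega_J\le C\frac\eps h\,\bS|J|+C\frac\eps\tau\,\bS|m| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first two bounds in (i) are Jensen's inequality. For the third, let $\alpha+\ell\cdot q\le\fh(q)$ be an affine minorant. Then $\ell\cdot q\le\fh^\infty(q)$, so $\alpha\dd\xi\dd t+\ell\cdot(\mu,\nu)\le\mathfrak f$. We apply $\sS$ and take the supremum over all affine minorants. Part (ii) follows from \eqref{eq:kernel} and the bound $\theta+|\theta'|\le C\bar\theta$.
\end{proof}

\subsection{Prolongation in time}
We use the following part of Kru\v zkov's theory \cite{Kru}; see also \cite[Chapter VI]{Daf}. Let $\mathsf b\in C^\infty_c(\R;\R^d)$, and let $r_0\in L^\infty(\Td)$ take values in a compact interval $P$. Then the equation $\partial_tr+\nabla\cdot\mathsf b(r)=0$ has a weak solution $r\in C([0,\infty);L^1(\Td))$ with initial value $r_0$ and values in $P$, such that
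\begin{equation}\label{eq:entropy}
 \int_{\Td}g(r_t)\le\int_{\Td}g(r_0)\qquad\text{for all $t\ge0$ and all continuous convex $g:P\to\R$.}
\end{equation}

\begin{proposition}[Prolongation]\label{prop:prolong}
Let $(\mu,\nu)$ solve \eqref{eq:CE} on an interval $(t_0,t_1)$ of length $\ell$, with mass $M$ and action $A<\infty$. Let $0<\tau\le\ell/4$. Then there is a bounded solution $q=(\rho,j)$ on $(t_0-\tau,t_1+\tau)$, of mass at most $M+1$, such that
\[
 \iint\fh(q)\le A+C\tau\Big(\ell+\frac A\ell\Big),\qquad
 \|\rho-\mu\|_{\KR([t_0,t_1]\times\Td)}\le C(1+M)\,\tau\log\frac\ell\tau .
\]
The constant $C$ is universal.
\end{proposition}

\begin{proof}
\emph{Step 1: Reduction.} Mollify $(\mu,\nu)$ at scale $\kappa$ in space and time. By Lemma~\ref{lem:moll}(i), on $[t_0+2\kappa,t_1-2\kappa]$ the result takes values in a compact subset of a sublevel set of $\fh$. Its convex combination with $q^\circ$, with weight $\kappa$ on $q^\circ$, thus takes values in a compact subset of the interior of the domain. As $\kappa\to0$, the action of this combination is at most $A+o(1)$, and its first component converges to $\mu$ in the $\KR$-norm.

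We choose $\kappa$ small and replace $\tau$ by $\tau+2\kappa$. It then suffices to treat a smooth solution $\hat q=(\hat\rho,\hat\jmath)$ on $[t_0,t_1]$ with values in the interior of the domain, and to prolong it without changing its mass.

We only prolong beyond $t_1$, changing nothing in the first half of the interval. The other end is treated by the reflection $(t,\xi)\mapsto(-t,-\xi)$, which preserves \eqref{eq:CE} and the action.

\emph{Step 2: A conservation law.} Let $P$ be the range of $\hat\rho$, and put $g(r):=\inf_j\fh(r,j)$. This function is convex and finite near $P$, hence continuous on $P$. For each $r\in P$ there is $j_r$ such that $(r,j_r)$ lies in the interior of the domain and $\fh(r,j_r)<g(r)+\tau$. Indeed, it suffices to move an almost optimal $j$ slightly towards an interior point with the same first coordinate.

By continuity, the same $j_r$ works in a neighbourhood of $r$. A partition of unity and the convexity of $\fh$ give $\mathsf b\in C_c^\infty(\R;\R^d)$ with
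\[
 \fh(r,\mathsf b(r))\le g(r)+\tau\qquad\text{for } r\in P .
\]
For $s\in[0,\ell/2]$, let $q^s$ equal $\hat q$ up to time $t_1-s$. From then until time $t_1+\tau$, let $q^s=(r,\mathsf b(r))$, where $r$ is Kru\v zkov's solution starting from $\hat\rho(t_1-s)$. Then $q^s$ is a bounded solution of \eqref{eq:CE}.

The function $G(s):=\int_{t_1-s}^{t_1}\int_{\Td}\fh(\hat q)$ is of class $C^1$, and $\int g(\hat\rho(t_1-s))\le G'(s)$. By \eqref{eq:entropy},
\begin{equation}\label{eq:qs}
 \iint\fh(q^s)\le A+(s+\tau)G'(s)-G(s)+C\ell\tau,\qquad
 \|\rho^s-\hat\rho\|_{L^1((t_0,t_1)\times\Td)}\le2Ms .
\end{equation}

\emph{Step 3: Averaging over $s$.} Choose $s_*\in[0,\ell/2]$ with $G'(s_*)\le2A/\ell$. Let $\mathbb P$ be the probability measure with density $\tau/(s+\tau)^2$ on $(0,s_*)$ and an atom of size $\tau/(s_*+\tau)$ at $s_*$. Since
\[
 \frac{\tau}{(s+\tau)^2}\big((s+\tau)G'-G\big)=\Big(\frac{\tau G}{s+\tau}\Big)',
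\]
we obtain
\[
 \int\big((s+\tau)G'(s)-G(s)\big)\dd\mathbb P=\tau G'(s_*)\le\frac{2A\tau}\ell,\qquad
 \int s\dd\mathbb P=\tau\log\Big(1+\frac{s_*}\tau\Big).
\]
The barycentre of a measure on a compact subset of $\R^2$ lies in its convex hull. Hence some finitely supported probability measure on $[0,s_*]$ has the same two averages. By \eqref{eq:qs} and convexity, the corresponding convex combination of the solutions $q^s$ has the required properties.
\end{proof}

\subsection{Choice of the scales}\label{sec:scales}
In the proof of Theorem~\ref{thm:main} we may assume that $\eps$ is small. Otherwise $r_\eps$ is bounded from below, and the constant solutions $q^\circ$ and $y^\circ$ satisfy the claims. We take
\[
 h:=r_\eps,\qquad\tau:=\frac h{\log(1/\eps)} .
\]
Then $\eps\le\tau\le h\le1$, $\tau\log\frac1\tau\le h$ and $\eps\tau^{-1}h^{-d-1}=h$.

Let $u=(m,J)$ be a field of constant mass whose space-time $L^1$-norm is bounded. Then $\bS|m|\le Ch^{-d}$ and $\bS|J|\le C\tau^{-1}h^{-d}$. Lemma~\ref{lem:moll}(ii) gives
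\begin{equation}\label{eq:sup}
 \omega_m+\omega_J\le Ch\qquad\text{for the field }\sS u .
\end{equation}

By Assumption~\ref{ass:F}, the cost $F$ is bounded on a ball of some radius $r^\circ>0$ around $y^\circ$ in $Y^\Lambda$. If $\beta\in(0,1)$ and $\|U-U'\|\le r^\circ\beta$, then
\begin{equation}\label{eq:absorb}
 F\big((1-\beta)U+\beta y^\circ\big)\le(1-\beta)F(U')+\beta F\Big(y^\circ+\tfrac{1-\beta}\beta(U-U')\Big)\le F(U')+C\beta .
\end{equation}

\section{Proof of the lower bound}\label{sec:lower}

For a field $w=(m,J)$, define
\[
 \Pi_\eps w:=(\rho,j),\qquad\rho:=|m|,\qquad j:=\sum_ek_e\int_0^1J_e(\cdot-s\eps k_e)\dd s .
\]

\begin{lemma}[Representatives]\label{lem:rep}
If $w$ solves \eqref{eq:CEeps}, then $\Pi_\eps w$ solves \eqref{eq:CE}. If $w$ is also smooth, then at each point there is $y\in\Rep(\Pi_\eps w)$ with $y-[w]_\eps=O(\omega_m;\omega_J)$.
\end{lemma}

\begin{proof}
The first claim follows from
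\[
 \eps\nabla\cdot j=\sum_e(1-\sigma_{k_e})J_e=\sum_v(D_\eps J)_v=-\eps\partial_t\rho .
\]
For the second, set
\[
 y:=\Big(m,\ J-\sum_v(DJ)_vJ^{\gamma_v}+\sum_i(j-\Eff J)_iJ^{\hat\gamma_i}\Big).
\]
Since $\sum_v(DJ)_v=0$, the flux component of $y$ is divergence-free, and its effective flux is $j$. Hence $y\in\Rep(\Pi_\eps w)$. By \eqref{eq:CEeps} we have $DJ=(D-D_\eps)J-\eps\partial_tm$, so that $|DJ|\le C\omega_J$. The mean value theorem gives $|j-\Eff J|\le C\omega_J$ and $w-[w]_\eps=O(\omega_m;\omega_J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Choose a discrete solution $u=(m,J)$ with action at most $\cA_\eps(m)+h$. By \eqref{eq:norm}, its $L^1$-norm is bounded. Let $w:=\sS u$ on $(\tau,T-\tau)$, and let $y$ be given by Lemma~\ref{lem:rep}. By \eqref{eq:sup}, we have $\|y-[w]_\eps\|\le r^\circ\beta$ with $\beta:=Ch<1$.

The pair $q:=(1-\beta)\Pi_\eps w+\beta q^\circ$ solves \eqref{eq:CE}, and $(1-\beta)y+\beta y^\circ\in\Rep(q)$. From \eqref{eq:absorb} and Lemma~\ref{lem:moll}(i) we get
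\[
 \fh(q)\le F([w]_\eps)+Ch\le\sS F([u]_\eps)+Ch .
\]
Thus the action of $q$ on $(\tau,T-\tau)$ is at most $\cA_\eps(m)+Ch$.

Proposition~\ref{prop:prolong} now gives a solution on $(0,T)$ whose action is larger by at most $C\tau$. Let $\mu$ be its first component. By Remark~\ref{rem:KR} and the same proposition,
\[
 \|\mu-\iota_\eps m\|_\KR\le C\Big(h+\tau+\beta+\tau\log\frac1\tau\Big)\le Ch .\qedhere
\]
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

Let $\sB_i\varphi:=\int_0^1\varphi(\cdot-s\eps\be_i)\dd s$, so that $\eps\partial_i\sB_i=1-\sigma_{\be_i}$. Put $\sB:=\sB_1\cdots\sB_d$ and $\widehat\sB_i:=\prod_{l\ne i}\sB_l$.

\begin{lemma}[Correctors]\label{lem:corr}
Let $w=(m,J)$ be a field such that $w$, $\nabla w$ and $\partial_tm$ are continuous. Suppose that $DJ=0$ and that $\pi w$ solves \eqref{eq:CE}. Then there is a solution $u$ of \eqref{eq:CEeps} with mass component $\sB m$ such that $[u]_\eps-w=O(\omega_m;\omega_J)$.
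\end{lemma}

\begin{proof}
Write $\pi w=(\rho,j)$. The defect of $(\sB m,J)$ in \eqref{eq:CEeps} is
\[
 g:=\eps\partial_t\sB m+D_\eps J=\eps\partial_t\sB m+(D_\eps-D)J .
\]
For $k\in\Z^d$, telescoping along a lattice path from $0$ to $k$ gives
\[
 1-\sigma_k=\sum_i(1-\sigma_{\be_i})\sP_{k,i},
\]
where $\sP_{k,i}$ is a finite signed sum of shifts with $\sP_{k,i}1=k_i$. Equation \eqref{eq:CE} gives $\eps\partial_t\sB\rho=-\sum_i(1-\sigma_{\be_i})\widehat\sB_ij_i$. Therefore
\begin{equation}\label{eq:sumg}
 \sum_vg_v=\sum_i(1-\sigma_{\be_i})r_i,\qquad r_i:=\sum_e\big(\sP_{k_e,i}-(k_e)_i\widehat\sB_i\big)J_e .
\end{equation}
Define
\[
 K:=-\sum_v\sK_{\gamma_v}g_v-\sum_i\sK_{\hat\gamma_i}r_i .
\]
By \eqref{eq:path} and \eqref{eq:sumg},
\[
 D_\eps K=-\sum_vg_v(\one_v-\one_{v_0})-\sum_i(1-\sigma_{\be_i})r_i\,\one_{v_0}=-g .
\]
Hence $u:=(\sB m,J+K)$ solves \eqref{eq:CEeps}.

All the operators used are convolutions with measures of bounded total variation, supported in a ball of radius $C\eps$. Those applied to $J$ in $g$ and $r_i$ annihilate constants. If $C_0$ is large enough, all flux entries of $[(0,K)]_\eps$ are thus bounded by $C\omega_J$. The mean value theorem gives $[(\sB m,J)]_\eps-w=O(\omega_m;\omega_J)$.
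\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Apply Proposition~\ref{prop:prolong} to $\mu$ and an almost optimal flux. This gives a solution $q=(\rho,j)$ on $(-\tau,T+\tau)$ with action at most $\bA(\mu)+Ch$ and with $\|\rho-\mu\|_\KR\le Ch$. The field $y:=y_{\rm opt}(q)$ has constant mass and, by \eqref{eq:norm}, bounded $L^1$-norm.

On $(0,T)$, the field $w:=\sS y$ satisfies the hypotheses of Lemma~\ref{lem:corr}. Let $u$ be the resulting solution. By \eqref{eq:sup}, we have $\|[u]_\eps-w\|\le r^\circ\beta$ with $\beta:=Ch<1$. The field $u':=(1-\beta)u+\beta y^\circ$ also solves \eqref{eq:CEeps}. From \eqref{eq:absorb} and Lemma~\ref{lem:moll}(i) we get
\[
 F([u']_\eps)\le F(w)+Ch\le\sS\fh(q)+Ch .
\]
Let $m$ be the cube average of the mass component of $u'$. Lemma~\ref{lem:avg} yields $\cA_\eps(m)\le\bA(\mu)+Ch$. The total density of $u'$ is $(1-\beta)\sB\sS\rho+\beta|m^\circ|$, so Remark~\ref{rem:KR} yields $\|\iota_\eps m-\mu\|_\KR\le Ch$.
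\end{proof}

\section{Proof of the results with boundary conditions}\label{sec:bdry}

In Sections \ref{sec:prelim} and \ref{sec:pfbdry} we assume $p$-growth and \eqref{eq:norm}. Constants do not depend on $\eps$, $T$, $M$ or $A$.

\subsection{Two consequences of $p$-growth}\label{sec:prelim}

\begin{lemma}[Short connections]\label{lem:connect}
Let $h\ge\eps$. Let $\mu,\mu'$ be measures of mass $M$ on $\Td$ that admit a coupling $\Gamma$ with $\int\operatorname{dist}(\xi,\xi')^p\dd\Gamma\le C_1Mh^p$. If $m,m'$ are compatible with $\mu,\mu'$, then
\[
 \bMA^h(\mu,\mu')\le Ch(1+M)\quad\text{and}\quad\cMA_\eps^h(m,m')\le Ch(1+M),
\]
where $C$ also depends on $C_1$.
\end{lemma}

\begin{proof}
We have $\fh(q)\le F(\sL q)\le C(1+\rho+\Phi(\rho,|j|))$, and hence $\fh^\infty(q)\le C(\rho+\Phi(\rho,|j|))$. Move the mass at constant speed along shortest segments, as prescribed by $\Gamma$. This gives a solution $(\mu_t,v_t\mu_t)$ on $(0,h)$ with $\int|v_t|^p\dd\mu_t\le C_1M$, and the first bound follows.

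For the second bound it suffices to estimate the action for the cost $F_p(m,J):=\Phi(\min m,\|J\|)$. We work with the actual vertex masses and edge fluxes. In these variables the energy at a fixed time is $\eps^p\sum_zF_p^z$, where $F_p^z$ denotes $F_p$ evaluated on the cells $z+\Lambda$.

\emph{Step 1: One edge.} Let $\mathsf d$ be the graph distance on $\cX_\eps$, and let $\Delta$ bound the degrees. Fix a vertex $x$, and let $\zeta$ be the probability measure on $\cX_\eps$ proportional to $(2\Delta)^{-\mathsf d(x,\cdot)}$. Then $\zeta(x)\ge\frac12$, and the values of $\zeta$ at adjacent vertices are comparable.

Take a spanning tree of shortest paths from $x$. The subtree rooted at a vertex $x''$ has $\zeta$-measure at most $2\zeta(x'')$. Hence the flow along the tree with divergence $\delta_x-\zeta$ is bounded on each edge by $C$ times the value of $\zeta$ at either endpoint. If $x'$ is a neighbour of $x$, we add a unit flux from $x'$ to $x$ and obtain a flow with divergence $\delta_{x'}-\zeta$ and the same bound.

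Let $x_1\in\{x,x'\}$, and let $K$ be the corresponding flow. Then
\[
 m_t=(1-t^p)\delta_{x_1}+t^p\zeta,\qquad J_t=pt^{p-1}K\qquad(0\le t\le1)
\]
solves the continuity equation on the graph. On the cells $z+\Lambda$, all masses are at least $ct^p\zeta(z,v_0)$ and all fluxes are at most $Ct^{p-1}\zeta(z,v_0)$. Thus $F_p^z\le C\zeta(z,v_0)$, and the action is at most $C\eps^p$. Since $F_p$ is even in $J$, we can pass from $\delta_x$ through $\zeta$ to $\delta_{x'}$ in unit time with action at most $C\eps^p$.

\emph{Step 2: Superposition.} Concatenating such moves, each of duration $h/\mathsf d(x,x')$, we join any two Dirac masses $\delta_x,\delta_{x'}$ in time $h$ with action at most $Ch^{1-p}(\eps\,\mathsf d(x,x'))^p$. If $x$ and $x'$ lie in the cells containing $\xi$ and $\xi'$, then $\eps\,\mathsf d(x,x')\le C(\eps+\operatorname{dist}(\xi,\xi'))$. Hence $\Gamma$ induces a coupling $\Gamma'$ of $m$ and $m'$ with $\int(\eps\,\mathsf d)^p\dd\Gamma'\le CMh^p$. We superpose the curves according to $\Gamma'$. As $F_p$ is convex and $1$-homogeneous, the resulting action is at most $CMh$.
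\end{proof}

\begin{lemma}[Absorption]\label{lem:absorb}
For every $C_1$ there are $\kappa$ and $C$ with the following property. Let $a,b\ge0$, $|\bar\jmath|\le C_1b$ and $\beta:=\kappa\delta\in(0,1)$. Suppose that $Z\in Y^\Lambda$ has mass entries bounded by $C_1\delta a$ and flux entries bounded by $C_1\delta(a+b)$. Then, for all $U\in Y^\Lambda$,
\[
 F\big((1-\beta)U+\beta\sL(a,\bar\jmath)+Z\big)\le F(U)+C\delta\big(1+a+\Phi(a,b)\big).
\]
\end{lemma}

\begin{proof}
Take $\kappa=2C_1\#V$. The mass entries of $\sL(a,\bar\jmath)+Z/\beta$ lie between $a/(2\#V)$ and $2a$, and its flux entries are bounded by $C(a+b)$. By Assumption~\ref{ass:p}, its cost is at most $C(1+a+\Phi(a,b))$. The claim follows by convexity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bdry}}\label{sec:pfbdry}
Set
\[
 \delta:=\sqrt{\eps/T},\qquad h=\tau:=\sqrt{\eps T},\qquad\text{so that}\quad\delta=\eps/h=h/T .
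\]
Since $T\ge C\eps$, we may assume that $\delta\le\frac18$ and that $\beta:=\kappa\delta<1$. Here $\kappa$ comes from Lemma~\ref{lem:absorb}; the constants $C_1$ to which we apply it do not depend on $\beta$.

Let $s$ be the affine map with $s(2h)=-h$ and $s(T-2h)=T+h$. Its slope $\lambda$ lies in $[1,1+12\delta]$, and $|s(t)-t|\le6h$ on $[0,T]$. Given a field $u$ on $\R\times\Td$, we write
\[
 \tilde u=(\tilde m,\tilde J):=u(s(\cdot),\cdot),\qquad\tilde u^\lambda:=(\tilde m,\lambda\tilde J),\qquad a:=\bS|\tilde m|,\qquad b:=\bS|\tilde J| .
\]
By Lemma~\ref{lem:moll}(ii) and \eqref{eq:kernel},
\begin{equation}\label{eq:rel}
\begin{gathered}
 \omega_m\le C\delta a\quad\text{and}\quad\omega_J\le C\delta(a+b)\quad\text{for the field }\sS\tilde u^\lambda,\\
 [\sS\tilde u^\lambda-\sS\tilde u]_\eps=O(0;\delta b).
\end{gathered}
\end{equation}

\medskip\noindent\emph{Proof of (i).} Take a discrete solution $u=(m,J)$ with action at most $A+\delta T$. Extend it by $(m^0,0)$ for $t<0$ and by $(m^1,0)$ for $t>T$. Then $\tilde u^\lambda$ solves \eqref{eq:CEeps} on $\R\times\Td$. Since $F(m,0)\le C(1+\|m\|)$ and $\lambda\ge1$,
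\begin{equation}\label{eq:tilde}
 \int_0^T\!\!\int_{\Td}F([\tilde u]_\eps)\le A+C\delta T(1+M).
\end{equation}
On $[h,T-h]$ we define
\[
 \bar q=(a,\bar\jmath):=\Pi_\eps\bS\tilde u^\lambda,\qquad q:=(1-\beta)\,\Pi_\eps\sS\tilde u^\lambda+\beta\bar q .
\]
Then $q$ solves \eqref{eq:CE}, and $|\bar\jmath|\le Cb$ by \eqref{eq:kernel}. Lemma~\ref{lem:rep} and \eqref{eq:rel} give $y\in\Rep(\Pi_\eps\sS\tilde u^\lambda)$ with $y-[\sS\tilde u]_\eps=O(\delta a;\delta(a+b))$. Since $(1-\beta)y+\beta\sL\bar q\in\Rep(q)$, Lemma~\ref{lem:absorb} yields
\[
 \fh(q)\le F([\sS\tilde u]_\eps)+C\delta\big(1+a+\Phi(a,b)\big).
\]
By \eqref{eq:kernel} we have $\bS\|[\tilde m]_\eps\|\le Ca$. Jensen's inequality and \eqref{eq:norm} therefore give
\[
 \Phi(a,b)\le C\,\Phi\big(\bS\|[\tilde m]_\eps\|,b\big)\le C\,\bS F([\tilde u]_\eps).
\]
We integrate and use Lemma~\ref{lem:moll}(i) and \eqref{eq:tilde} to obtain
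\begin{equation}\label{eq:mid}
 \int_h^{T-h}\!\!\int_{\Td}\fh(q)\le A+C\delta\big(A+T(1+M)\big).
\end{equation}

The field $\tilde u$ is constant in time for $t\le2h$ and for $t\ge T-2h$. Hence the boundary values of $q$ are $\eta_h*\iota_\eps m^0$ and $\eta_h*\iota_\eps m^1$. By \eqref{eq:kernel} and Lemma~\ref{lem:connect}, they can be joined to $\mu^0$ and $\mu^1$ during $[0,h]$ and $[T-h,T]$. This adds at most $Ch(1+M)=C\delta T(1+M)$ to the action.

\medskip\noindent\emph{Proof of (ii).} Take $\nu$ such that $(\mu,\nu)$ has action at most $A+\delta T$. Extend this solution to $\R\times\Td$ by its boundary values, with zero flux. The extension has action at most $C(1+M)$ per unit time outside $(0,T)$.

Put $u:=y_{\rm opt}(\sS(\mu,\nu))$. By Lemma~\ref{lem:moll}(i) and \eqref{eq:norm}, this field is bounded, and \eqref{eq:tilde} holds with $F(\tilde u)$ in place of $F([\tilde u]_\eps)$. Moreover $D\tilde J=0$, and $\pi\tilde u^\lambda$ solves \eqref{eq:CE}. On $[h,T-h]$ we define
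\[
 \bar q=(a,\bar\jmath):=\bS\,\pi\tilde u^\lambda,\qquad w:=(1-\beta)\,\sS\tilde u^\lambda+\beta\sL\bar q .
\]
We have $|\bar\jmath|\le Cb$, $|\nabla a|\le Ca/h$ and $|\nabla\bar\jmath|\le Cb/h$. The time derivative $\partial_ta=-\nabla\cdot\bar\jmath$ is continuous and bounded by $Cb/h$. Together with \eqref{eq:rel}, this shows that $w$ satisfies the hypotheses of Lemma~\ref{lem:corr}, with $\omega_m\le C\delta a$ and $\omega_J\le C\delta(a+b)$.

We obtain a solution $u'$ of \eqref{eq:CEeps} with
\[
 [u']_\eps=(1-\beta)\,\sS\tilde u+\beta\sL\bar q+O\big(\delta a;\delta(a+b)\big).
\]
Lemma~\ref{lem:absorb} gives $F([u']_\eps)\le F(\sS\tilde u)+C\delta(1+a+\Phi(a,b))$. As before, $\Phi(a,b)\le C\,\bS F(\tilde u)$. Hence the action of $u'$ on $[h,T-h]$ satisfies the bound in \eqref{eq:mid}, and by Lemma~\ref{lem:avg} so does the action of its cube average.

Again $\tilde u$ is constant in time for $t\le2h$ and for $t\ge T-2h$. The boundary values of the averaged curve are therefore compatible with $\sB(\eta_h*\eta_h*\mu^0)$ and $\sB(\eta_h*\eta_h*\mu^1)$. Lemma~\ref{lem:connect} joins them to $m^0$ and $m^1$, with an additional action of at most $C\delta T(1+M)$.

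\medskip\noindent\emph{The remaining claims.} Both constructions preserve the mass. They are composed of operations from Remark~\ref{rem:KR}, and averages of these, with $s\le Ch$. This gives the bound in the $\KR$-norm.

Lemma~\ref{lem:connect} with $h=1$ shows that both minimal actions in \eqref{eq:MA} are bounded by $C(1+M)$. So \eqref{eq:MA} follows from (i) and (ii) if $C\eps\le1$, and it is trivial otherwise.\qed

\subsection{Proof of Corollary \ref{cor:W}}
We first verify Assumption~\ref{ass:p}. By homogeneity, Assumption~\ref{ass:F}(b) gives $\lambda^pF(m,J)\ge c\lambda|J(0)|-C\|m\|$ for all $\lambda>0$. Optimising in $\lambda$ yields the lower bound.

Since $F$ is convex, even in $J$ and bounded near $y^\circ$, it is bounded near $(m^\circ,0)$. Hence $F(m^\circ,J)\le C\|J\|^p$. If $s:=\min m/\max m^\circ$ is positive, subadditivity gives
\[
 F(m,J)\le F(sm^\circ,J)+F(m-sm^\circ,0)=s^{1-p}F(m^\circ,J)\le C\,\Phi(\min m,\|J\|).
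\]
The case $\min m=0$ follows by lower semicontinuity.

Rescaling time gives $\cMA_\eps^T=T^{1-p}\cW_\eps^p$ and $\bMA^T=T^{1-p}\bW^p$. We apply Theorem~\ref{thm:bdry}(ii) with $M=1$ and $T:=\max\{\bW,C\eps\}$, and obtain
\[
 \cW_\eps^p\le\bW^p+C\sqrt{\eps/T}\;T^p .
\]
In both cases for $T$, this implies $\cW_\eps\le\bW+C(\eps+\sqrt{\eps\bW})$.

In the same way, part (i) gives $\bW\le\cW_\eps+C(\eps+\sqrt{\eps\cW_\eps})$. We need this inequality only when $\cW_\eps\le\bW$, and then it implies the claimed bound. Finally, compatibility is a correspondence between the two spaces of probability measures, and $\bW$ is bounded. The Gromov--Hausdorff estimate follows.\qed

\section{Analysis of the examples}\label{sec:examples}

We prove Proposition~\ref{prop:sharp}. Here $V$ is a singleton, and $J_i(z)$ is the flux from $z$ to $z+\be_i$. For $\rho\ge0$, the set $\Rep(\rho,j)$ consists of the single point $(\rho,j)$. All costs below are $+\infty$ for negative masses.

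\subsection{Spreading of a point mass}
For (i), we use a constraint of the kind mentioned in \cite[Remark 5.2]{GKMP}. Let $F(m,J)=|J(0)|$ if $|m(\be_1)-m(0)|\le1$, and $F(m,J)=+\infty$ otherwise. For (ii), let $F(m,J)=|J(0)|+|m(\be_1)-m(0)|$. Both costs are admissible, and the second has $1$-growth. In both cases $\fh(\rho,j)=\sum_i|j_i|$, so that $\bA(\mu)=0$.

Let $r\in\eps\N$ with $r\le\frac14$. Put $\varphi(\xi):=(r-\operatorname{dist}(\xi,0))_+$ and $\psi:=\varphi-\varphi(\cdot-2r\be_1)$. Then $\psi$ is a valid test function, and $\int\psi\dd\mu=r$. Therefore
\[
 \|\iota_\eps m-\mu\|_\KR\ge r-\int_0^1\!\!\int_{\Td}\varphi(\xi)\,\big|m_t(\xi+2r\be_1)-m_t(\xi)\big|\dd\xi\dd t .
\]
We split the difference into $2r/\eps$ increments of length $\eps$. For the first cost, the integral is at most $Cr^{d+2}/\eps$ whenever the action is finite. Taking $r$ to be a small multiple of $\eps^{1/(d+1)}$ proves (i). For the second cost, the integral is at most $2r^2\cA_\eps(m)/\eps$. Taking $r\in[\frac12\sqrt\eps,\sqrt\eps]$ proves (ii).

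\subsection{Transport of a point mass}
For (iii), let
\[
 F(m,J):=\Phi\Big(m(0),\ \sum_i|J_i(0)|+|J_1(\be_2)-J_1(0)|\Big).
\]
This cost is admissible and $p$-homogeneous, and $\fh(\rho,j)=\Phi(\rho,\sum_i|j_i|)$. Motion at constant speed shows that $\bW(\delta_0,\delta_{\eps n\be_1})\le\eps n$.

Put $N:=1/\eps$, and consider a discrete solution from $m^0$ to $m^1$. The time integral $K$ of its edge fluxes is a flow on $\Z_\eps^d$ with divergence $\delta_0-\delta_{n\be_1}$. As the total mass is $1$, Jensen's inequality bounds the action from below by $(\eps H)^p$, where
\[
 H:=\sum_z\sum_i|K_i(z)|+\sum_z|K_1(z+\be_2)-K_1(z)| .
\]
It remains to show that $H\ge n+\frac1{16}\sqrt n$. Summing $K$ over $z_3,\dots,z_d$ does not increase $H$, so we may assume that $d=2$. Then $H=H_1+H_2+H_3$, where $H_i:=\sum_z|K_i(z)|$ for $i=1,2$, and $H_3$ is the last sum.

For a function $\varphi$ on $\Z/N\Z$, put $\Sigma_\varphi(x):=\sum_{z_2}\varphi(z_2)K_1(x,z_2)$. Summation by parts in the divergence constraint gives
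\begin{equation}\label{eq:col}
 \big|\Sigma_\varphi(x)-\Sigma_\varphi(x')-\varphi(0)\big|\le\Lip(\varphi)\,H_2\qquad\text{for }0\le x<n\le x'<N .
\end{equation}
Taking $\varphi=1$ and using $n\le N-n$, we find $H_1\ge n$.

Now let $\ell:=\lceil\sqrt n\rceil$. If $H_2\ge\ell/2$, we are done. Otherwise take $\varphi(z_2):=(1-|z_2|/\ell)_+$. By \eqref{eq:col}, we have $|\Sigma_\varphi(x)|+|\Sigma_\varphi(x')|\ge\frac12$ for all $x,x'$ as above. Hence $|\Sigma_\varphi|\ge\frac14$ on at least $n$ columns.

Since $\sum\varphi=\ell$, the maximum of $|K_1|$ on each of these columns is at least $1/(4\ell)$. The variation of $K_1$ along a column is at least the maximum of $|K_1|$ minus its mean. Thus $H_3\ge n/(4\ell)-H_1/N$, and
\[
 H\ge\Big(1-\frac1N\Big)H_1+\frac n{4\ell}\ge n-1+\frac{\sqrt n}8\ge n+\frac{\sqrt n}{16}
\]
for $n\ge256$. This completes the proof of Proposition~\ref{prop:sharp}.\qed

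\begin{thebibliography}{GKMP23}

\bibitem[BB00]{BB} J.-D. Benamou and Y. Brenier. A computational fluid mechanics solution to the Monge--Kantorovich mass transfer problem. \emph{Numer. Math.} 84 (2000), 375--393.

\bibitem[CHLZ12]{CHLZ} S.-N. Chow, W. Huang, Y. Li and H. Zhou. Fokker--Planck equations for a free energy functional or Markov process on a graph. \emph{Arch. Ration. Mech. Anal.} 203 (2012), 969--1008.

\bibitem[CL84]{CL} M. G. Crandall and P.-L. Lions. Two approximations of solutions of Hamilton--Jacobi equations. \emph{Math. Comp.} 43 (1984), 1--19.

\bibitem[Daf16]{Daf} C. M. Dafermos. \emph{Hyperbolic Conservation Laws in Continuum Physics}. 4th ed., Springer, 2016.

\bibitem[Gar20]{GT} N. Garc\'ia Trillos. Gromov--Hausdorff limit of Wasserstein spaces on point clouds. \emph{Calc. Var. Partial Differential Equations} 59 (2020), Paper No. 73.

\bibitem[GiM13]{GiM} N. Gigli and J. Maas. Gromov--Hausdorff convergence of discrete transportation metrics. \emph{SIAM J. Math. Anal.} 45 (2013), 879--899.

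\bibitem[GK24]{GK} P. Gladbach and E. Kopfer. Stochastic homogenization of dynamical discrete optimal transport. arXiv:2411.04157.

\bibitem[GKM20]{GKM} P. Gladbach, E. Kopfer and J. Maas. Scaling limits of discrete optimal transport. \emph{SIAM J. Math. Anal.} 52 (2020), 2759--2802.

\bibitem[GKMP23]{GKMP} P. Gladbach, E. Kopfer, J. Maas and L. Portinale. Homogenisation of dynamical optimal transport on periodic graphs. \emph{Calc. Var. Partial Differential Equations} 62 (2023), Paper No. 143. arXiv:2110.15321.

\bibitem[GMP24]{GMP} P. Gladbach, J. Maas and L. Portinale. Stochastic homogenisation of nonlinear minimum-cost flow problems. arXiv:2412.05217.

\bibitem[IL23]{IL} S. Ishida and H. Lavenant. Quantitative convergence of a discretization of dynamic optimal transport using the dual formulation. arXiv:2312.12213.

\bibitem[Kru70]{Kru} S. N. Kru\v zkov. First order quasilinear equations in several independent variables. \emph{Math. USSR-Sb.} 10 (1970), 217--243.

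\bibitem[Maa11]{Maas} J. Maas. Gradient flows of the entropy for finite Markov chains. \emph{J. Funct. Anal.} 261 (2011), 2250--2292.

\bibitem[Mie11]{Mielke} A. Mielke. A gradient structure for reaction--diffusion systems and for energy-drift-diffusion systems. \emph{Nonlinearity} 24 (2011), 1329--1346.

\bibitem[NT21]{NT} A. Natale and G. Todeschi. Computation of optimal transport with finite volumes. \emph{ESAIM Math. Model. Numer. Anal.} 55 (2021), 1847--1871.

\bibitem[PQ26]{PQ} L. Portinale and F. Quattrocchi. Discrete-to-continuum limits of optimal transport with linear growth on periodic graphs. \emph{European J. Appl. Math.} 37 (2026), 614--642. arXiv:2311.17284.

\bibitem[RW98]{RW} R. T. Rockafellar and R. J.-B. Wets. \emph{Variational Analysis}. Springer, 1998.

\bibitem[SW23]{SW} D. Slep\v cev and A. Warren. Nonlocal Wasserstein distance: metric and asymptotic properties. \emph{Calc. Var. Partial Differential Equations} 62 (2023). arXiv:2209.08407.

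\end{thebibliography}
\end{document}
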